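\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}


\title[The Poincar\'e problem in dimension three and higher]
{The Poincar\'e problem for polynomial vector fields with dicritical points in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

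\begin{document}

\begin{abstract}
We study complex polynomial vector fields in dimension $n\geq3$ whose stationary points, including those at infinity, are nondegenerate. Any number of dicritical nodes is allowed. Suppose that at every stationary point other than a node the eigenvalues satisfy at most one independent linear relation over $\Q$. We prove that the existence of a rational first integral is then decidable, although its degree is not bounded in terms of the degree of the vector field. If no such relation has coefficients of both signs, we obtain an explicit degree bound for all invariant algebraic varieties of dimension at least two, whatever their singularities. For $n\geq4$ the results on hypersurfaces and first integrals need hypotheses at infinity only. In dimension three the only nondegenerate points left out are saddles with rational eigenvalue ratios. We show that these can be admitted as well, provided that some stationary point has an irrational eigenvalue ratio and no such saddle lies on an invariant algebraic curve with finite holonomy.

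{\bf AMS classification (2020):} 34A05, 34C45, 37F75, 32S65.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let
\begin{equation}\label{ode}
\dot x=f(x),\qquad x\in\C^n,
\end{equation}
be a polynomial system of degree $m\geq2$, with highest degree term $f^{(m)}$ and associated derivation $X_f$. Its invariant algebraic hypersurfaces are the zero sets of its {\it semi--invariants}, the nonconstant polynomials $\psi$ that divide $X_f(\psi)$. The quotient is the {\it cofactor} of $\psi$. A {\it rational first integral} is a nonconstant rational function $g$ with $X_f(g)=0$. The Poincar\'e problem asks for a method to decide whether $g$ exists and, more generally, for degree bounds for semi--invariants.

Poincar\'e \cite{Poi} considered planar systems with nondegenerate stationary points. There the difficulty is caused by the dicritical nodes. In the absence of dicritical points Carnicer \cite{Carn}, following Cerveau and Lins Neto \cite{CLN}, bounded the degree of invariant curves. In their presence Lins Neto \cite{LN} showed that the degree of the system and its local analytic types do not bound the degree of a first integral. Very recently Huang, Liu and Zhang \cite{HLZ} proved that the existence of a rational first integral is nevertheless decidable in dimension two.

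Much less is known for $n\geq3$. The bounds of Jouanolou \cite{Jou}, Soares \cite{Soa}, Brunella and Mendes \cite{BM}, and Esteves and Kleiman \cite{EK} require information on the singularities of the unknown variety, and the bound in \cite{CCLS} requires a sign condition on residues along it. Kruff, Llibre, Pantazi and Walcher \cite{KLPW}, extending \cite{Wal}, obtained degree bounds from conditions on the vector field alone. Their property E is a nonresonance condition at infinity. It excludes dicritical points there, and it excludes rational first integrals.

In this paper we show that, for systems with nondegenerate stationary points, dicritical nodes cease to be an obstacle once $n\geq3$. Assume that at each stationary point which is not a node the eigenvalues span a space of dimension at least $n-1$ over $\Q$. Our main result, Theorem \ref{tdecide}, states that the existence of a rational first integral is then decidable. The class contains three--dimensional versions of Lins Neto's examples. For a subclass, defined by a weak form of property E at the points that are not nodes, Theorems \ref{tbound} and \ref{tvar} bound the degree of every invariant variety of dimension at least two by an explicit function of the eigenvalues. For $n\geq4$, Theorems \ref{tbound} and \ref{tdecide} need hypotheses on $f^{(m)}$ only. We do not solve the Poincar\'e problem in full. In particular we do not treat systems with two independent rational first integrals, or degenerate stationary points in dimension three.

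The proofs rest on a residue identity of a kind that goes back to Baum and Bott \cite{BB} and Carrell and Lieberman \cite{CL}; see also Guillot \cite{Gui}. Residues have been used to exclude invariant curves, for instance by Lins Neto and Soares \cite{LNS}, and so have the values of cofactors at stationary points \cite{CGG}. We add two observations. First, the function $\sum_{i<j}(\lambda_i-\lambda_j)^2$ of the eigenvalues is nonnegative at nodes, while the corresponding characteristic class is negative. From dimension three on it can be multiplied by a cofactor, and the unknown contributions of the nodes can then be discarded. Second, for a first integral $g$ one should apply this to the primitive polynomial one--form proportional to $dg$. Its degree can be bounded even when that of $g$ cannot, and this reduces the problem to the theorem of \cite{HLZ}.

Section \ref{prep} contains the local theory and the residue formula. In section \ref{main} we prove the degree bounds and the decision theorem. In section \ref{three} we admit arbitrary nondegenerate stationary points in dimension three, and give examples. The Appendix supplies a residue formula for singular subvarieties.

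\section{Preparations}\label{prep}

\subsection{Stationary points and their eigenvalues}
Let $v$ be a homogeneous polynomial vector field of degree $m\geq2$ on $\C^{r+1}$, and let $E(x)=x$ be the Euler field. A point $p=[x]\in\PP^r$ is {\it stationary} if $v(x)=\tau x$ for some $\tau\in\C$. Then $x$ is an eigenvector of $Dv(x)-\tau I$ with eigenvalue $(m-1)\tau$. The remaining eigenvalues $\lambda_1,\ldots,\lambda_r$ are the {\it eigenvalues at $p$}. Replacing $x$ by $tx$ multiplies them, and $\tau$, by $t^{m-1}$. If $x_j=1$, they are the eigenvalues of the linearization at $p$ of
\begin{equation}\label{chart}
X=v-v_jE,
\end{equation}
which is tangent to the chart $x_j=1$. We call $p$ {\it nondegenerate} if no $\lambda_i$ vanishes. Such points are isolated.

We apply this to the homogenization $v=(0,\,x_0^mf(x/x_0))$ of $f$ on $\C^{n+1}$. Its stationary points are the zeros of $f$ and the {\it stationary points at infinity}, which lie on $x_0=0$ and are the stationary points of $f^{(m)}$ in $\PP^{n-1}$.

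\begin{definition}
Let $p\in\PP^n$ be a nondegenerate stationary point with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_n)$, and put
\[
\Lambda_p=\{k\in\Z^n:\ k\cdot\lambda=0\}.
\]
We call $p$ a {\it node} if all ratios $\lambda_i/\lambda_j$ are positive real numbers. We call $p$ {\it tame} if no element of $\Lambda_p$ has both a positive and a negative entry.
\end{definition}

Nodes may be dicritical, as is the origin for $\dot x=x$. A tame point has $\rank\Lambda_p\leq1$, since a lattice of rank two contains a nonzero vector with entry sum zero. The points allowed by property E in \cite{KLPW} are tame.

\subsection{Weights of semi--invariants and of first integrals}
We treat two kinds of objects $\eta$ on $\C^{n+1}$ in parallel.
\begin{itemize}
\item For a semi--invariant $\psi$ of degree $e$, let $\eta$ be its homogenization.
\item For a rational first integral $g=P/Q$, with $P$ and $Q$ homogeneous of the same degree, let $\eta=\omega_g$ be the form $Q\,dP-P\,dQ$ divided by the greatest common divisor of its coefficients. We write $e=e(g)$ for one plus the degree of the coefficients of $\omega_g$. Note that $\omega_g(E)=\omega_g(v)=0$.
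\end{itemize}
In both cases the Lie derivatives satisfy
\[
L_E\eta=e\,\eta,\qquad L_v\eta=K\eta,
\]
with $K$ zero or homogeneous of degree $m-1$. For $\omega_g$ this holds with rational $K$ because $L_v\,dg=0$, and $K$ is a polynomial because the coefficients of $\omega_g$ are relatively prime. In the chart \eqref{chart} we get $L_X\eta=(K-ev_j)\eta$. The value of this cofactor at a stationary point $p=[x]$,
\begin{equation}\label{weight}
w_p=K(x)-e\tau,
\end{equation}
will be called the {\it weight of $\eta$ at $p$}.

Let $(\OO,\mm)$ be the completed local ring at $p$. By the Poincar\'e--Dulac theorem there are formal {\it normal coordinates} $y_1,\ldots,y_n$ in which the semisimple part of $X$ is $S=\sum\lambda_iy_i\,\partial/\partial y_i$. Give $y_i$ and $dy_i$ the weight $\lambda_i$. A series, a tuple of series or a one--form is a {\it weight vector} if all its terms have the same weight. The next lemma is standard; compare \cite{Wal}, Lemma 2.2.

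\begin{lemma}\label{lweight}
Every $X$--invariant submodule of $\OO^l$, or of the module of formal one--forms, is generated by weight vectors. In particular $\eta$ is a unit times a weight vector of weight $w_p$, and $w_p$ is a linear combination of the $\lambda_i$ with nonnegative integer coefficients.
\end{lemma}
\begin{proof}
On every space of jets, the projection onto a given weight is a polynomial in $L_X$. Submodules are $\mm$--adically closed, so an invariant submodule contains the weight components of its elements and is generated by them. If it is cyclic, one of these components generates it, by Nakayama's lemma. Finally, the lowest order term of $\eta$ is an eigenvector of the linear part of $X$ with eigenvalue $w_p$, and so it has weight $w_p$.
\end{proof}

We will use that radical ideals stay radical, and relatively prime polynomials stay relatively prime, on passing to $\OO$.

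\begin{lemma}\label{llocal}
Let $p$ be a nondegenerate stationary point.
\begin{enumerate}[(a)]
\item If $p$ is tame, every invariant ideal of $\OO$ is generated by monomials in $y$. Hence a squarefree semi--invariant is a unit times a product of distinct $y_i$.
\item If $\Lambda_p=\Z k$ and $p$ is not tame, write $k=k^+-k^-$ with $k^\pm$ nonnegative and of disjoint supports. Then a squarefree semi--invariant is a unit times a product of distinct $y_i$ and of binomials $y^{k^+}-cy^{k^-}$ with $c\neq0$.
\item If $\rank\Lambda_p\leq1$ and $g$ is a rational first integral, then $\Lambda_p=\Z k$ with $k\neq0$, and $\omega_g$ is a unit times
\begin{equation}\label{theta}
\theta_p=\Big(\prod_{k_i\neq0}y_i\Big)\sum_ik_i\frac{dy_i}{y_i}.
\end{equation}
If moreover $p$ is not tame, then $g$ is a rational function of $y^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two monomials have the same weight exactly when their exponents differ by an element of $\Lambda_p$. If $p$ is tame, the monomials of a given weight are therefore totally ordered by divisibility, so a nonzero weight vector is a monomial times a unit. In the situation of (b) there are finitely many monomials of a given weight, and a weight vector is a monomial times a binary form in $y^{k^+}$ and $y^{k^-}$. Now (a) and (b) follow from Lemma \ref{lweight}.

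For (c) write $g=a/b$ with $a,b\in\OO$ relatively prime. Then $a$ and $b$ have a common cofactor, so $(a,b)$ generates an invariant submodule of $\OO^2$. By Lemma \ref{lweight} we may assume that $a$ and $b$ are weight vectors of the same weight. As $g$ is not constant, $\Lambda_p\neq0$. Every vector field $\sum t_iy_i\,\partial/\partial y_i$ with $t\cdot k=0$ annihilates $g$, so $dg$ is proportional to $\theta_p$. Both $\theta_p$ and $\omega_g$ have relatively prime coefficients, hence they differ by a unit. If $p$ is not tame, $a$ and $b$ are the same monomial times Laurent polynomials in $y^k$.
\end{proof}

\subsection{A residue formula}
We say that a polynomial $\Phi(x,\tau)$ has {\it level} $j$ if
\[
\Phi(tx,t^{m-1}\tau)=t^{j(m-1)}\Phi(x,\tau).
\]

\begin{lemma}\label{lres}
Let $v$ be homogeneous of degree $m\geq2$ on $\C^{r+1}$, with all stationary points nondegenerate. For every $\Phi$ of level $r$,
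\[
\sum_{p=[x]\ \mathrm{stationary}}\frac{\Phi(x,\tau)}{\lambda_1\cdots\lambda_r}=(-1)^r\,\Phi(0,1).
\]
\end{lemma}
\begin{proof}
The summands do not depend on the representatives $x$. For a form $q$ of degree $m-1$ we may replace $v$ by $v+qE$ and $\Phi$ by $\Phi(x,\tau-q(x))$, since this changes neither the eigenvalues nor either side of the formula. So we may assume $\tau\neq0$ at all stationary points, which means that $v$ vanishes only at $0$.

The system $v(x)-x=0$ then has no solutions at infinity. Its solutions are the origin, with Jacobian $(-1)^{r+1}$, and $m-1$ points over each stationary point, with Jacobian $(m-1)\lambda_1\cdots\lambda_r$. By the Euler--Jacobi formula (\cite{GH}, Chapter 5), the values of a polynomial of degree less than $(r+1)(m-1)$ at the solutions, divided by the Jacobians, sum to zero. Apply this to $\Phi(x,1)$.
\end{proof}

We will use the following polynomials, of levels $1$ and $2$:
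\[
s=\tr(Dv-\tau I)-(m-1)\tau,\qquad
\Delta=r\big(\tr\,(Dv-\tau I)^2-(m-1)^2\tau^2\big)-s^2 .
\]
At a stationary point they take the values
\[
s_p=\lambda_1+\cdots+\lambda_r,\qquad \Delta_p=\sum_{1\leq i<j\leq r}(\lambda_i-\lambda_j)^2 .
\]
Since $Dv(0)=0$, we also have
\begin{equation}\label{origin}
s(0,1)=-(m+r),\qquad \Delta(0,1)=r\big(r+1-(m-1)^2\big)-(m+r)^2=-(r+1)m^2 .
\end{equation}

\section{Invariant varieties and first integrals of a class of vector fields}\label{main}
Throughout this section we work in one of two settings.
\begin{enumerate}[(A)]
\item $n\geq3$, $r=n$, and $\Sigma$ is the set of all stationary points of $f$ in $\PP^n$.
\item $n\geq4$, $r=n-1$, and $\Sigma$ is the set of stationary points at infinity.
\end{enumerate}
All points of $\Sigma$ are assumed nondegenerate in $\PP^n$, and $\Sigma'\subseteq\Sigma$ denotes the set of those that are not nodes. In setting (B) we number the eigenvalues so that $\lambda_1,\ldots,\lambda_r$ belong to the hyperplane at infinity, and we form $s$ and $\Delta$ with $f^{(m)}$ in place of $v$.

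\begin{definition}
We say that $f$ has {\it property N} if $\rank\Lambda_p\leq1$ for all $p\in\Sigma'$, and {\it property T} if all $p\in\Sigma'$ are tame.
\end{definition}

Property T implies property N, and neither restricts the nodes. In setting (B) both depend on $f^{(m)}$ alone, and both follow from property E. We put
\[
c_p=\frac{s_p^{\,r-3}\,\Delta_p}{(r+1)\,m^2\,(m+r)^{r-3}\,\lambda_1\cdots\lambda_r},\qquad
B=\sum_{p\in\Sigma'}|c_p|\,\big(|\lambda_1|+\cdots+|\lambda_n|\big).
\]
The number $B$ and the products $c_pw_p$ do not depend on the representatives of the points $p$.

\subsection{Degree bounds for semi--invariants and one--forms}

\begin{proposition}\label{pkey}
The set $\Sigma'$ is not empty. For every semi--invariant of degree $e$, and for every form $\omega_g$ with $e=e(g)$, one has
\[
e\leq\sum_{p\in\Sigma'}|c_pw_p| .
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lres} to $\Phi=(K-e\tau)\,s^{r-3}\Delta$. In setting (B) we do so on the hyperplane $x_0=0$, to which we restrict $K$. By \eqref{weight} and \eqref{origin} the result is
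\[
\sum_{p\in\Sigma}c_pw_p=-e .
\]
At a node choose the representative so that all $\lambda_i$ are positive. Then $c_p\geq0$, and $w_p\geq0$ by Lemma \ref{lweight}. Hence $e\leq-\sum_{p\in\Sigma'}c_pw_p$, the right hand side being real.

In the same way $\Phi=s^{r-2}\Delta$ gives $\sum_{p\in\Sigma}c_ps_p=-(m+r)$. This is impossible if all points of $\Sigma$ are nodes.
\end{proof}

\begin{theorem}\label{tbound}
\begin{enumerate}[(a)]
\item If $f$ has property T, then every squarefree semi--invariant has degree at most $B$.
\item If $f$ has property N and $g=P/Q$ is a rational first integral, then $e(g)\leq B$. Moreover every irreducible semi--invariant either divides a member of the pencil spanned by $P$ and $Q$, or has degree at most $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{pkey} it suffices to show in each case that $w_p$ is the sum of a subfamily of $\lambda_1,\ldots,\lambda_n$ for every $p\in\Sigma'$. For (a) this follows from Lemma \ref{llocal}(a), and for $\omega_g$ from Lemma \ref{llocal}(c).

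Let $\psi$ be an irreducible semi--invariant that divides no member of the pencil. Tame points are covered by Lemma \ref{llocal}(a), so let $p\in\Sigma'$ not be tame. Suppose that $\psi$ shares a prime factor $\pi\in\OO$ with a binomial $y^{k^+}-cy^{k^-}$, $c\neq0$. By Lemma \ref{llocal}(c), $g=\varphi(y^k)$ with $\varphi$ rational. Then $\pi$ divides $P-\varphi(c)Q$, or $Q$ if $\varphi(c)=\infty$. This is impossible, as $\psi$ is relatively prime to these polynomials. By Lemma \ref{llocal}(b), $\psi$ is a unit times a product of distinct $y_i$.
\end{proof}

\begin{corollary}
If $f$ has property T, then the degrees of its irreducible semi--invariants, taken up to scalars, add up to at most $B$. If in addition $f$ has algebraic coefficients, one can compute all of them and decide whether $f$ has an algebraic Jacobi multiplier.
\end{corollary}
\begin{proof}
Apply Theorem \ref{tbound}(a) to products of irreducible semi--invariants. These finitely many polynomials of bounded degree can be found by elimination. By \cite{KLPW}, Lemma 1, an algebraic Jacobi multiplier exists if and only if $\dv f$ is a rational linear combination of their cofactors.
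\end{proof}

\subsection{Deciding the existence of a rational first integral}
We use two known results.
\begin{itemize}
\item There is an algorithm that decides, for relatively prime $a,b\in\Qb[x,y]$, whether $dh\wedge(a\,dx+b\,dy)=0$ for some nonconstant $h\in\C(x,y)$ (\cite{HLZ}, Theorem 1.1).
\item A meromorphic function on a connected neighborhood of a line in $\PP^n$ is rational (Barth \cite{Bar}).
\end{itemize}
The passage from the plane to forms in more variables is classical. We include the argument.

\begin{lemma}\label{lplane}
Let $\alpha\neq0$ be a polynomial one--form over $\Qb$ in $n$ variables with $\alpha\wedge d\alpha=0$. One can decide whether $dg\wedge\alpha=0$ for some nonconstant rational function $g$.
\end{lemma}
\begin{proof}
Homogenize $\alpha$ and remove common factors, so that its zero set in $\PP^n$ has codimension at least two. Consider the pairs $(x,\Pi)$ of a plane $\Pi$ and a point $x\in\Pi$. Those for which $\alpha|_\Pi$ vanishes at $x$ form a subset of codimension at least two. Hence $\alpha|_\Pi$ has finitely many zeros for a general plane, and we can find such a plane $\Pi$ over $\Qb$ by trial.

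We claim that $\alpha$ has a rational first integral if and only if $\alpha|_\Pi$ has one; the latter is decidable. A first integral of $\alpha$ restricts to one of $\alpha|_\Pi$, because $\Pi$ lies in no invariant hypersurface of $\alpha$. Conversely let $h$ be a first integral of $\alpha|_\Pi$, and choose a line $L\subset\Pi$ that avoids the zeros of $\alpha|_\Pi$. Near each point of $L$ the foliation $\alpha=0$ is given by a holomorphic function $t$ whose restriction to $\Pi$ is a submersion. There $h=\varphi(t|_\Pi)$ with $\varphi$ meromorphic, and $\varphi(t)$ is the unique extension of $h$ that is constant on the local leaves. These extensions glue to a meromorphic function near $L$. It is rational, and it is a first integral of $\alpha$.
\end{proof}

\begin{theorem}\label{tdecide}
There is an algorithm which, given a vector field $f$ with algebraic coefficients and property N, decides whether $f$ has a rational first integral. If so, it computes one, together with a bound for the degrees of all irreducible semi--invariants of $f$.
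\end{theorem}
\begin{proof}
Compute the points of $\Sigma$, their eigenvalues, the lattices $\Lambda_p$ and an integer $B_0\geq B$. By Proposition \ref{pkey} we can choose $p\in\Sigma'$. If $\Lambda_p=0$, there is no first integral, by Lemma \ref{llocal}(c).

Otherwise the Poincar\'e--Dulac algorithm computes a system of normal coordinates, and hence the form $\theta_p$ in \eqref{theta}, to any prescribed order. In an affine chart at $p$, let $W_j$ be the space of polynomial one--forms $\alpha$ of degree at most $B_0$ with
\[
\alpha\wedge\theta_p\equiv0\pmod{\mm^j}.
\]
These spaces are computable and form a decreasing sequence of finite dimensional spaces. For large $j$ they therefore consist of forms proportional to $\theta_p$. So by trying $j=1,2,\ldots$ we find an index $j$ such that $\alpha\wedge\beta=0$ for all $\alpha,\beta\in W_j$.

By Theorem \ref{tbound}(b) and Lemma \ref{llocal}(c), this space $W_j$ contains $\omega_g$ for every rational first integral $g$. If $W_j=0$, there is none. Otherwise choose $\alpha\neq0$ in $W_j$ with algebraic coefficients. Then $f$ has a rational first integral if and only if $\alpha(X)=0$, $\alpha\wedge d\alpha=0$, and $\alpha$ has a rational first integral. Lemma \ref{lplane} decides this.

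If the answer is positive, a first integral $g$ exists over $\Qb$ by the Nullstellensatz, and it is found by searching degree by degree. By Theorem \ref{tbound}(b), every irreducible semi--invariant has degree at most $\max(B,\deg g)$.
\end{proof}

\subsection{Degree bounds in higher codimension}
The following extension of Lemma \ref{lres} is proved in the Appendix. For $J\subseteq\{1,\ldots,r\}$ we write $\lambda_J=\prod_{i\in J}\lambda_i$.

\begin{lemma}\label{lvar}
Let $v$ be as in Lemma \ref{lres}, and let $Y\subset\PP^r$ be a subscheme of dimension $k<r$, defined by a $v$--invariant homogeneous ideal. There are integers $\mu_{p,J}\geq0$ such that, for every $\Phi$ of level $k$,
\[
\sum_{p=[x]\ \mathrm{stationary}}\Phi(x,\tau)\sum_{|J|=k}\frac{\mu_{p,J}}{\lambda_J}=(-1)^k\,\Phi(0,1)\,\deg Y .
\]
If the ideal of $Y$ at $p$ is generated by squarefree monomials in normal coordinates, then all $\mu_{p,J}\leq1$.
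\end{lemma}

\begin{theorem}\label{tvar}
Let $f$ have property T and let $k\geq2$. Let $V\subsetneq\C^n$ be an invariant algebraic set, of pure dimension $k$ in setting (A) and of pure dimension $k+1$ in setting (B). Then
\[
\deg V\leq\frac1{(r+1)\,m^2\,(m+r)^{k-2}}\ \sum_{p\in\Sigma'}\ \sum_{|J|=k}\left|\frac{s_p^{\,k-2}\Delta_p}{\lambda_J}\right| .
\]
In particular there are only finitely many irreducible invariant varieties of this dimension.
\end{theorem}
\begin{proof}
In setting (A) let $Y$ be the closure $\overline V$ in $\PP^n$. In setting (B) let $Y$ be the scheme theoretic intersection of $\overline V$ with the hyperplane at infinity. In both cases $Y$ is invariant, $\dim Y=k$ and $\deg Y=\deg V$. Lemma \ref{lvar} with $\Phi=s^{k-2}\Delta$ gives
\[
\sum_{p\in\Sigma}\ \sum_{|J|=k}\mu_{p,J}\,\frac{s_p^{\,k-2}\Delta_p}{\lambda_J}=-(r+1)\,m^2\,(m+r)^{k-2}\deg V .
\]
The nodes contribute nonnegative terms. Let $p\in\Sigma'$. By Lemma \ref{llocal}(a) the ideal of $\overline V$ at $p$ is a radical monomial ideal. In setting (B) the same lemma shows that the hyperplane at infinity is a coordinate hyperplane. So the ideal of $Y$ is generated by squarefree monomials, and $\mu_{p,J}\leq1$. The bound follows. The last assertion holds because $V$ may be reducible.
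\end{proof}

\begin{remark}
In setting (A) we used only the homogeneous field $v$, and not the invariance of $x_0=0$. The results therefore hold for foliations by curves of degree $m\geq2$ on $\PP^n$, under the same conditions on their singular points.
\end{remark}

\section{Dimension three}\label{three}
In this section $n=3$, we are in setting (A), and the only standing assumption is that all stationary points are nondegenerate. Call $p$ {\it rational} if $\rank\Lambda_p=2$, that is, if all eigenvalue ratios are rational. A rational point that is not a node is a {\it rational saddle}. Its eigenvalues can be scaled and numbered so that $\lambda_1,\lambda_2>0>\lambda_3$, and we call the formal curve $y_1=y_2=0$ its {\it axis}. Property N says precisely that there are no rational saddles. We now examine what such points can do.

\subsection{Rational saddles}
For $p\in\Sigma'$ let $b_p=|\lambda_1|+|\lambda_2|+|\lambda_3|$, increased by $|k^+\cdot\lambda|$ in the situation of Lemma \ref{llocal}(b). Put $A=\sum_{p\in\Sigma'}|c_p|\,b_p$.

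\begin{theorem}\label{tthree}
\begin{enumerate}[(a)]
\item An invariant surface of degree greater than $4A$ is singular along an irreducible invariant curve in $\PP^3$ of degree at most $3A^2$. This curve meets $\Sigma'$ and contains no tame point.
\item If $g$ is a rational first integral with $e(g)>4A$, then the axis of some rational saddle lies on an irreducible invariant curve $\Gamma$ of degree at most $3A^2$, and all stationary points on $\Gamma$ are rational. The form $\omega_g$ vanishes along $\Gamma$ to order at least $e(g)/A-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\eta$ be the squarefree equation of the surface, or $\omega_g$. For every $p\in\Sigma'$ we find an integer $\nu_p\geq0$ with
\[
|w_p|\leq b_p(\nu_p+1),
\]
such that $\eta$ vanishes to order at least $\nu_p$ along a coordinate axis of the normal coordinates. We take $\eta$ to be a weight vector.

If $p$ is tame, or if $\rank\Lambda_p\leq1$ and $\eta=\omega_g$, take $\nu_p=0$. For a surface in the situation of Lemma \ref{llocal}(b), let $\nu_p$ be the number of binomial factors. They all vanish on $y_i=y_j=0$ whenever $k_i>0>k_j$. If $p$ is a rational saddle, let $\nu_p$ be the order of $\eta$ along its axis. Then $w_p\leq\max(\lambda_1,\lambda_2)(\nu_p+1)$. Moreover $w_p\geq\lambda_3$, since otherwise $y_3^2$ would divide the squarefree equation, or $y_3$ would divide $\omega_g$.

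Let $\nu$ be the largest $\nu_p$. Proposition \ref{pkey} gives $e\leq A(\nu+1)$, so $e>4A$ forces $\nu\geq4$. All derivatives of order less than $\nu$ of the coefficients of $\eta$ vanish on the corresponding formal axis, and hence on its Zariski closure $\Gamma$. Thus $\Gamma$ is a one--dimensional component of the singular locus of the surface, or of the zero set of $\omega_g$. In particular it is invariant.

Apply B\'ezout's theorem to $\eta$ and a general combination of its partial derivatives, or to two general combinations of the coefficients of $\omega_g$. We get
\[
\n u(\nu-1)\deg\Gamma\leq e^2\leq A^2(\nu+1)^2,
\]
whence $\deg\Gamma\leq3A^2$. Finally, by Lemma \ref{llocal} a squarefree semi--invariant has order at most three at a tame point, and $\omega_g$ has order at most two at a point with $\rank\Lambda_p\leq1$. Such points cannot lie on $\Gamma$.
\end{proof}

An irreducible invariant curve, with its stationary points removed, is a leaf of the foliation. Its {\it holonomy group} $H$ consists of germs of biholomorphisms of a transversal $(\C^2,0)$. Let $H_j$ be the image of $H$ in the group of $j$--jets.

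\begin{lemma}\label{lhol}
If $H_j$ is infinite, then $\omega_g$ vanishes to order at most $j$ along the curve, for every rational first integral $g$.
\end{lemma}
\begin{proof}
Write $g=a/b$ on the transversal. Every $h\in H$ satisfies $(a\circ h)\,b=(b\circ h)\,a$. Modulo terms of order greater than $l$ this is a Zariski closed condition on the $l$--jet of $h$, so it holds on the Zariski closure $G_l$ of $H_l$. The maps $G_{l+1}\to G_l$ are surjective, and so are the induced maps of Lie algebras. As $\dim G_j>0$, we obtain a formal vector field $Z$ with nonzero $j$--jet and $Z(g)=0$.

In a flow box, $\omega_g$ is a unit times a form $\omega_1dz_1+\omega_2dz_2$ on the transversal, with $\omega_1,\omega_2$ relatively prime. Therefore $Z$ is a multiple of $\omega_2\,\partial/\partial z_1-\omega_1\,\partial/\partial z_2$, and this vector field has order at most $j$.
\end{proof}

\begin{theorem}\label{tfinal}
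Let $f$ be a vector field on $\C^3$ with algebraic coefficients and nondegenerate stationary points, not all of them rational. There is a procedure that decides whether $f$ has a rational first integral. It terminates unless the axis of some rational saddle lies on an irreducible invariant algebraic curve that has finite holonomy group and contains only rational stationary points.
\end{theorem}
\begin{proof}
The axis of a rational saddle is the only smooth invariant formal curve tangent to the eigenvector of $\lambda_3$, because such a curve is also $S$--invariant. So there are finitely many curves as in Theorem \ref{tthree}(b), and since their degree is bounded they can be computed by elimination. If there are none, then $e(g)\leq4A$ for every first integral $g$.

For each such curve, $H_j$ is the monodromy group of the normal variational equation of order $j$, written as a linear system over the function field of the curve \cite{MRS}. This system is regular singular. Indeed, by nondegeneracy $X$ has a simple zero on each branch of the curve through a stationary point, and the derivatives of the flow grow at most exponentially in time. Hence $H_j$ is finite if and only if all solutions are algebraic, which is decidable \cite{Sin}.

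Test $j=1,2,\ldots$ until $H_j$ is infinite for each of the curves. This happens if their holonomy groups are infinite: a nontrivial jet tangent to the identity has infinite order, so if all $H_j$ are finite then $H\cong H_1$ is finite. By Theorem \ref{tthree}(b) and Lemma \ref{lhol}, every first integral then satisfies $e(g)\leq A\max(4,j+1)$. Now proceed as in the proof of Theorem \ref{tdecide}, with this bound in place of $B$ and with a stationary point $p$ that is not rational.
\end{proof}

\subsection{Examples}

\begin{example}
Property T is compatible with any number of dicritical points. Fix $a_1,\ldots,a_t\in\C^3$ and $m\geq2t+1$, and consider the vector fields of degree at most $m$ with $f(a_i)=0$ and $Df(a_i)=I$. We may add to $f$ any field $\ell_1^2\cdots\ell_t^2\,h$, where $\ell_i$ is affine linear with $\ell_i(a_i)=0$ and $\deg h\leq m-2t$. In this way the $1$--jet of $f$ at any other point, or of $f^{(m)}$ at any point at infinity, can be prescribed. A dimension count shows that, for $f$ outside a countable union of proper subvarieties, $\Lambda_p=0$ at all the other stationary points.
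\end{example}

\begin{example}
In Theorem \ref{tdecide} the degree of the first integral is not bounded in terms of $m$. Lins Neto \cite{LN} gave foliations of degree four on $\PP^2$, defined over $\Qb$ and with nondegenerate singular points, whose primitive first integrals $h$ have arbitrarily large degree. Represent one of them by a homogeneous quartic field $u$ on $\C^3$. After adding a suitable $qE$ to $u$, we may assume $\tau\notin\Q\lambda_1+\Q\lambda_2$ at each of its stationary points. Let
\[
f(x)=u(x)-x .
\]
The origin is a dicritical node. At the other finite stationary points the eigenvalues are proportional to $(\lambda_1,\lambda_2,3\tau)$, and at infinity to $(\lambda_1,\lambda_2,-\tau)$. So $f$ has property N, and $h$ is a first integral of $f$. By Lemma \ref{llocal}(c) every first integral is algebraic over $\C(h)$. As $h$ is primitive, it is then a rational function of $h$, and its degree is at least that of $h$.
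\end{example}

\begin{example}
Rational saddles cannot simply be admitted in Theorem \ref{tbound}(b). The system $\dot x_i=x_i^2-x_i$, $1\leq i\leq3$, has eigenvalues proportional to $\pm1$ at all its stationary points. With $z_i=1-1/x_i$ it has the first integrals $g_l=(z_1^l+z_2^l)/z_3^l$, and $e(g_l)$ is unbounded. Deciding the existence of two independent rational first integrals remains open, even for nondegenerate systems in dimension three.
\end{example}

\section{Appendix}
We prove Lemma \ref{lvar}, by computing with a free resolution in the manner of equivariant localization. Put $c=r-k$ and $R=\C[x_0,\ldots,x_r]$, and let $I$ be the given invariant ideal.

\begin{enumerate}[1.]
\item {\it A polynomial of level $c$.} Choose a finite graded free resolution $F_\bullet$ of $R/I$ with $F_0=R$. By induction on $j$, using exactness, we extend $v$ to $\C$--linear maps $\nabla_j:F_j\to F_j$ of degree $m-1$ that commute with the differentials and satisfy
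\[
\nabla_j(a\xi)=v(a)\xi+a\nabla_j\xi .
\]
In a homogeneous basis of $F_j$, let $M_j(x)$ be the matrix of $\nabla_j$, and let $D_j$ be the diagonal matrix of the degrees of the basis elements. Define
\[
T(x,\tau)=\frac{(-1)^c}{c!}\sum_j(-1)^j\tr\big(M_j(x)-\tau D_j\big)^c .
\]
If the basis elements have degrees $d_a$, the entry of $M_j$ in row $a$ and column $b$ has degree $m-1+d_b-d_a$. Hence $T$ has level $c$.

\item {\it The value at $(0,1)$.} The matrix $M_j(0)$ strictly raises degrees, so $M_j(0)-D_j$ has the same eigenvalues as $-D_j$. The numerator of the Hilbert series of $R/I$ is
\[
\sum_j(-1)^j\tr t^{D_j}=(1-t)^c\,q(t),\qquad q(1)=\deg Y .
\]
Put $t=\exp(-z)$ and compare the coefficients of $z^c$. This gives $T(0,1)=(-1)^c\deg Y$.

\item {\it The value at a stationary point $p=[x]$.} Dehomogenize in a chart at $p$ and complete. We obtain a free resolution $\widehat F_\bullet$ of $N=\OO/I\OO$, with compatible operators lying over the field $X$ of \eqref{chart}. They act on $\widehat F_j/\mm\widehat F_j$ by $M_j(x)-\tau D_j$. Take their semisimple parts on all jet spaces. These lie over $S$, commute with the differentials, and have the same eigenvalues on $\widehat F_j/\mm\widehat F_j$. Therefore
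\[
\chi(z):=\sum_j(-1)^j\tr\exp\big(z(M_j(x)-\tau D_j)\big)
=\sum_j(-1)^j\tr\big(\exp(zS)\mid\operatorname{Tor}_j^{\OO}(N,\C)\big).
\]

Compute the right hand side with the Koszul complex of $N$ on $y_1,\ldots,y_r$, which is $S$--equivariant. Its subcomplex with terms $\mm^{l-j}N\otimes\bigwedge^j\C^r$ is exact for large $l$ (\cite{Ser}, Chapter IV, A.3), and the quotient complex is finite dimensional. So $\chi$ depends only on the weights, with multiplicities, in the spaces $\mm^iN/\mm^{i+1}N$. These do not change if we replace $I\OO$ by an initial monomial ideal $I_0$ of its ideal of lowest order forms.

The module $\OO/I_0$ has a finite filtration whose quotients are modules $\OO/(y_i:\,i\notin J)$, generated by monomials $y^a$, with $|J|\leq k$. Such a quotient contributes
\[
\exp(z\,a\cdot\lambda)\prod_{i\notin J}\big(1-\exp(z\lambda_i)\big)
\]
to $\chi$. For $|J|=k$ let $\mu_{p,J}$ be the number of quotients belonging to $J$. This is the length of $\OO/I_0$ at the corresponding prime, and it is at most one if $I\OO=I_0$ is a squarefree monomial ideal. Comparing the coefficients of $z^c$, we find
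\[
T(x,\tau)=\sum_{|J|=k}\mu_{p,J}\prod_{i\notin J}\lambda_i .
\]

\item Lemma \ref{lres}, applied to the polynomial $\Phi T$ of level $r$, now yields the formula of Lemma \ref{lvar}. \qed
\end{enumerate}

\end{document}
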